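\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}

\title[Elliptic equations with drifts in $L^2$]{A short proof of $W^{1,p}$-solvability for planar elliptic equations with drifts in $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
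\[ -\Div(A\nabla u)+\bb\cdot\nabla u+\lambda u=f+\Div\bF \]
with zero boundary values in a bounded planar domain, where $\bb\in L^2$ and $\lambda\ge0$. Kwon proved its unique solvability in $W^{1,p}_0$, $2<p<\infty$, and that of its dual in $W^{1,p'}_0$, when $A$ has small mean oscillation, the boundary has small Lipschitz constant, and $\Div A\in L^2$. We deduce this theorem from the case $\bb=\bz$ by a short perturbation argument. Near its maximum, a solution of the homogeneous equation involves only a small part of the drift, and is therefore a uniform limit of strict subsolutions of equations with bounded drifts. The hypothesis on $\Div A$ is not used.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the $W^{1,p}$-theory of planar elliptic equations whose drift is only square integrable. Given a bounded domain $\Omega\subset\R^2$, a vector field $\bb\in L^2(\Omega;\R^2)$, and a number $\lambda\ge0$, we study the problem
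\begin{equation}\label{D}\tag{$D$}
\left\{\begin{alignedat}{2}
-\Div(A\nabla u)+\bb\cdot\nabla u+\lambda u&=f+\Div\bF&&\quad\text{in }\Omega,\\
u&=0&&\quad\text{on }\partial\Omega,
\end{alignedat}\right.
\end{equation}
together with its dual
\begin{equation}\label{Dp}\tag{$D'$}
\left\{\begin{alignedat}{2}
-\Div(A^T\nabla v)-\Div(v\bb)+\lambda v&=g+\Div\bG&&\quad\text{in }\Omega,\\
v&=0&&\quad\text{on }\partial\Omega.
\end{alignedat}\right.
\end{equation}
The matrix $A=(a^{ij}):\R^2\to\R^{2\times2}$ is measurable and need not be symmetric. For some $\delta\in(0,1)$ it satisfies
\begin{equation}\label{eq:elliptic}
A(x)\xi\cdot\xi\ge\delta|\xi|^2,\qquad |a^{ij}(x)|\le\delta^{-1}\qquad(x,\xi\in\R^2).
\end{equation}

For bounded drifts and large $\lambda$, Dong--Kim \cite{DK11} solved these problems for every exponent in $(1,\infty)$, provided that the mean oscillation of $A$ and the Lipschitz constant of $\partial\Omega$ are small. Unbounded drifts were treated in $W^{1,2}_0$ by Trudinger \cite{T73} and Droniou \cite{D02}, and in $W^{1,p}_0$ by Kim--Kim \cite{KK15} and Kang--Kim \cite{KK17}. In the plane these results cover $\bb\in L^q$ with $q>2$. At the endpoint $q=2$, uniqueness for \eqref{D} fails in $W^{1,2}_0$; see Filonov \cite{F13} and Filonov--Shilkin \cite{FS18}.

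Kwon \cite{K22} showed that the endpoint problem is nevertheless well posed in $W^{1,p}_0$ for $p>2$, under the hypotheses of Dong--Kim and the further condition $\Div A\in L^2$. The main difficulty is uniqueness. Kwon rewrites the equation in non-divergence form, obtains second derivatives from a solvability theorem of Krylov \cite{Kr21a}, and then applies Krylov's extension \cite{Kr21b} of the Aleksandrov maximum principle.

The work closest to ours is the recent paper of Lee \cite{L26}, who proved uniqueness for measurable $A$ on any bounded open set. Starting from a logarithmic test function of Trudinger, Lee shows by a weak limit that $\log\bigl(M/(M-u_+)\bigr)\in W^{1,2}_0$ if $M=\max u>0$. A growth estimate for circular means of $W^{1,2}$-functions then contradicts the H\"older continuity of $u$. Existence is obtained there for $p$ near $2$, from $\varepsilon$-inequalities, a compactness argument, and the method of continuity. Inserting Lee's uniqueness theorem into \cite{K22} already removes the condition on $\Div A$, so we claim no novelty for its removal.

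Our contribution is a simpler proof of Kwon's theorem, stated as Theorem \ref{thm:main} below. It rests on the observation that uniqueness for a large drift follows from \emph{solvability for small drifts}. If a solution $u$ of the homogeneous problem has maximum $M>0$, then the equation on $\{u>k\}$ involves only the restriction of $\bb$ to $\{k<u<M\}$. For $k$ near $M$ this restriction is small in $L^2$, so the corresponding operator on $\Omega$ is invertible by a Neumann series. We may therefore truncate the drift and lower the right-hand side by a small constant while changing $u$ only slightly. The result is a strict subsolution, near its maximum, of an equation with bounded drift. Young's inequality shows that this is impossible.

Thus we need neither second derivatives, nor the logarithmic transform, nor circular means, nor a modulus of continuity, and we quote no maximum principle. The only estimate involving an unbounded drift is the H\"older--Sobolev inequality \eqref{eq:drift}, which is needed anyway to define the operator. Apart from textbook facts, we use only the theorem of Dong--Kim with $\bb=\bz$, which is also the starting point of \cite{K22}.

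The separate devices are classical. Discarding the set where $\nabla u=0$ comes from the usual proof of the weak maximum principle \cite[Theorem 8.1]{GT}, and passing to a strict subsolution comes from its counterpart for smooth solutions \cite[Theorem 3.1]{GT}. Compactness of the drift term by approximation is well known (see \cite[Section 2.2]{FS18}). The splitting of $\bb$ into a bounded and a small part, and the Fredholm alternative, are also used in \cite{K22}.

Section \ref{sec:main} fixes notation and states the theorem. Section \ref{sec:large} reduces existence to uniqueness and gives the estimate for large $\lambda$. Uniqueness is proved in Section \ref{sec:unique}, and Section \ref{sec:proof} concludes the proof.

\section{Notation and main result}\label{sec:main}

Throughout, $2<p<\infty$ and $p':=p/(p-1)$. We write $\norm{\cdot}{q}$ for the norm of $L^q(\Omega)$, $1_E$ for the indicator function of $E$, and $t_+:=\max(t,0)$. For $1<q<\infty$, the space $W^{1,q}_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $W^{1,q}(\Omega)$, normed by $\norm{\nabla\cdot}{q}$, and $W^{-1,q}(\Omega)$ is the dual of $W^{1,q'}_0(\Omega)$. By the Hahn--Banach theorem, each $\ell\in W^{-1,q}(\Omega)$ equals $\Div\bH$ for some $\bH$ with $\norm{\bH}{q}=\norm{\ell}{W^{-1,q}(\Omega)}$.

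We recall from \cite[Sections 7.4 and 7.7]{GT} that $W^{1,p}_0(\Omega)$ embeds continuously into $C(\overline\Omega)$, and that for $w\in W^{1,p}_0(\Omega)$ and $t>0$,
\begin{equation}\label{eq:level}
(w-t)_+\in W^{1,p}_0(\Omega),\quad \nabla(w-t)_+=1_{\{w>t\}}\nabla w,\quad \nabla w=0\ \text{ a.e.\ on }\{w=t\}.
\end{equation}
For $\bc\in L^2(\Omega;\R^2)$ and $j\in\mathbb N$ we set
\[ \bc_j:=\bc\,1_{\{|\bc|\le j\}}, \]
so that $|\bc_j|\le j$ and $\bc_j\to\bc$ in $L^2$.

\begin{defn}\label{def:weak}
A \emph{weak solution} of \eqref{D} is a function $u\in W^{1,p}_0(\Omega)$ such that
\[ \int_\Omega \bigl[A\nabla u\cdot\nabla\phi+(\bb\cdot\nabla u+\lambda u)\phi\bigr]dx=\int_\Omega (f\phi-\bF\cdot\nabla\phi)\,dx \]
for every $\phi\in C_c^\infty(\Omega)$. A \emph{weak solution} of \eqref{Dp} is a function $v\in W^{1,p'}_0(\Omega)$ such that
\[ \int_\Omega \bigl[(A^T\nabla v+v\bb)\cdot\nabla\phi+\lambda v\phi\bigr]dx=\int_\Omega (g\phi-\bG\cdot\nabla\phi)\,dx \]
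for every $\phi\in C_c^\infty(\Omega)$.
\end{defn}

The drift terms are integrable because $\nabla u$ and $v$ belong to $L^2$. The hypotheses on $A$ and $\Omega$ are those of \cite{DK11,K22}. Each involves a radius $R_0\in(0,1]$, and we may take the same radius in both by passing to the smaller one.

\begin{assump}[$\gamma$]\label{as:A}
For every disc $B\subset\R^2$ of radius at most $R_0$ and all $i,j$,
\[ \frac1{|B|}\int_B|a^{ij}-(a^{ij})_B|\,dx\le\gamma, \]
where $(a^{ij})_B$ is the mean of $a^{ij}$ over $B$.
\end{assump}

\begin{assump}[$\theta$]\label{as:O}
For every $y\in\partial\Omega$ there are Cartesian coordinates and a Lipschitz function $\sigma:\R\to\R$, with Lipschitz constant at most $\theta$ on $(y_1-R_0,y_1+R_0)$, such that
\[ \Omega\cap B_{R_0}(y)=\{x\in B_{R_0}(y):x_2>\sigma(x_1)\}. \]
\end{assump}

\begin{thm}\label{thm:main}
Let $2<p<\infty$ and $0<\delta<1$. There are $\gamma=\gamma(p,\delta)>0$ and $\theta=\theta(p,\delta)>0$ with the following property. Let $A$ satisfy \eqref{eq:elliptic} and Assumption \ref{as:A} $(\gamma)$, let $\Omega\subset\R^2$ be a bounded domain satisfying Assumption \ref{as:O} $(\theta)$, and let $\bb\in L^2(\Omega;\R^2)$ and $\lambda\ge0$.
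\begin{enumerate}
\item[\rm(i)] For any $f\in L^p(\Omega)$ and $\bF\in L^p(\Omega;\R^2)$, the problem \eqref{D} has exactly one weak solution $u\in W^{1,p}_0(\Omega)$, and
\[ \norm{\nabla u}{p}+\lambda^{1/2}\norm{u}{p}\le C\bigl[\min(1,\lambda^{-1/2})\norm{f}{p}+\norm{\bF}{p}\bigr]. \]
\item[\rm(ii)] For any $g\in L^{p'}(\Omega)$ and $\bG\in L^{p'}(\Omega;\R^2)$, the problem \eqref{Dp} has exactly one weak solution $v\in W^{1,p'}_0(\Omega)$, and
\[ \norm{\nabla v}{p'}+\lambda^{1/2}\norm{v}{p'}\le C\bigl[\min(1,\lambda^{-1/2})\norm{g}{p'}+\norm{\bG}{p'}\bigr]. \]
\end{enumerate}
The constant $C$ depends only on $p$, $A$, $\bb$, and $\Omega$.
\end{thm}

\begin{rem*}
(i) This is \cite[Theorem 2.5]{K22}, without the hypothesis $\Div A\in L^2$ and with $\gamma$ independent of $\bb$.

(ii) In the arXiv text of that theorem, the factor in front of $f$ and $g$ is printed as $\min(1,\lambda^{-1})$. This is a misprint: the estimate proved there has $\lambda^{-1/2}$ (see \cite[Theorem 3.3]{K22}), and no factor of order $o(\lambda^{-1/2})$ is possible. Indeed, fix $f\ne0$ and $\bF=\bz$. Such a factor would force $\nabla u\to0$ and $\lambda u\to0$ in $L^p$ as $\lambda\to\infty$, and Definition \ref{def:weak} would give $f=0$. The same argument applies to \eqref{Dp}.
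\end{rem*}

\section{Fredholm property and estimates for large $\lambda$}\label{sec:large}

Let $\bc\in L^2(\Omega;\R^2)$, $u\in W^{1,p}_0(\Omega)$, and $v\in W^{1,p'}_0(\Omega)$. The Sobolev exponent of $p'<2$ is $2p/(p-2)$, so the inequalities of H\"older and Sobolev give
\begin{equation}\label{eq:drift}
\int_\Omega|(\bc\cdot\nabla u)v|\,dx\le\norm{\bc}{2}\norm{\nabla u}{p}\norm{v}{2p/(p-2)}\le S\norm{\bc}{2}\norm{\nabla u}{p}\norm{\nabla v}{p'}
\end{equation}
with $S=S(p)$. Hence the formula
\[ \langle\cL_{\bc,\lambda}u,v\rangle:=\int_\Omega\bigl[A\nabla u\cdot\nabla v+(\bc\cdot\nabla u+\lambda u)v\bigr]dx \]
defines a bounded operator $\cL_{\bc,\lambda}:W^{1,p}_0(\Omega)\to W^{-1,p}(\Omega)$, which is continuous in operator norm as a function of $(\bc,\lambda)\in L^2(\Omega;\R^2)\times[0,\infty)$. By the Neumann series,
\begin{equation}\label{eq:open}
\begin{gathered}
\text{the set of }(\bc,\lambda)\text{ for which }\cL_{\bc,\lambda}\text{ is invertible is open,}\\
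\text{and }\cL_{\bc,\lambda}^{-1}\text{ is continuous in operator norm on this set.}
\end{gathered}
\end{equation}
By density, $u$ is a weak solution of \eqref{D} exactly when $\cL_{\bb,\lambda}u=f+\Div\bF$.

For the operator without drift we quote Dong--Kim \cite[Theorem 2.12]{DK11}.

\begin{thm}\label{thm:DK}
There are $\gamma=\gamma(p,\delta)>0$ and $\theta=\theta(p,\delta)>0$ such that, under \eqref{eq:elliptic} and Assumptions \ref{as:A} $(\gamma)$ and \ref{as:O} $(\theta)$, the following holds with constants $\lambda_0,C_0\ge1$ depending only on $p,\delta,R_0$. For $\lambda\ge\lambda_0$ the operator $\cL_{\bz,\lambda}$ is invertible, and if $\cL_{\bz,\lambda}u=f+\Div\bF$ with $f,\bF\in L^p$, then
\[ \norm{\nabla u}{p}+\lambda^{1/2}\norm{u}{p}\le C_0\bigl(\lambda^{-1/2}\norm{f}{p}+\norm{\bF}{p}\bigr). \]
\end{thm}

\begin{rem*}
The statement in \cite{DK11} allows $\theta$ to depend on $R_0$. Since there is no drift here, the dilation $x\mapsto x/R_0$, which preserves $\delta$, $\gamma$, and $\theta$, reduces the theorem to the case $R_0=1$.
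\end{rem*}

From now on $A$ and $\Omega$ are as in Theorem \ref{thm:DK}, and $\bb\in L^2(\Omega;\R^2)$.

\begin{prop}\label{prop:Fredholm}
Let $\bc\in L^2(\Omega;\R^2)$ and $\lambda\ge0$. If $\cL_{\bc,\lambda}$ is injective, then it is invertible. In particular, $\cL_{\bz,\lambda}$ is invertible.
\end{prop}

\begin{proof}
The inclusion $L^p(\Omega)\subset W^{-1,p}(\Omega)$ is compact, being the adjoint of the compact inclusion $W^{1,p'}_0(\Omega)\subset L^{p'}(\Omega)$. The operators $u\mapsto\bc_j\cdot\nabla u+(\lambda-\lambda_0)u$ are bounded from $W^{1,p}_0(\Omega)$ into $L^p(\Omega)$, hence compact into $W^{-1,p}(\Omega)$. By \eqref{eq:drift} they converge in norm to $\cL_{\bc,\lambda}-\cL_{\bz,\lambda_0}$, which is therefore compact. As $\cL_{\bz,\lambda_0}$ is invertible, the Fredholm alternative gives the first claim. The second follows from $\langle\cL_{\bz,\lambda}u,u\rangle\ge\delta\norm{\nabla u}{2}^2$, where the pairing makes sense because $p>p'$.
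\end{proof}

\begin{prop}\label{prop:large}
There is $\lambda_1\ge\lambda_0$, independent of $f,\bF\in L^p$, such that for $\lambda\ge\lambda_1$ every weak solution of \eqref{D} satisfies
\[ \norm{\nabla u}{p}+\lambda^{1/2}\norm{u}{p}\le 2C_0\bigl(\lambda^{-1/2}\norm{f}{p}+\norm{\bF}{p}\bigr). \]
\end{prop}

\begin{proof}
Fix $j$ with $S\norm{\bb-\bb_j}{2}\le1/(4C_0)$. By \eqref{eq:drift}, we have $(\bb-\bb_j)\cdot\nabla u=\Div\bH$ with $C_0\norm{\bH}{p}\le\frac14\norm{\nabla u}{p}$. Theorem \ref{thm:DK}, applied to $\cL_{\bz,\lambda}u=(f-\bb_j\cdot\nabla u)+\Div(\bF-\bH)$, gives
\[ \norm{\nabla u}{p}+\lambda^{1/2}\norm{u}{p}\le C_0\bigl(\lambda^{-1/2}\norm{f}{p}+\norm{\bF}{p}\bigr)+\bigl(C_0j\lambda^{-1/2}+\tfrac14\bigr)\norm{\nabla u}{p} \]
for $\lambda\ge\lambda_0$. It suffices to take $\lambda_1:=\max\{\lambda_0,(4C_0j)^2\}$.
\end{proof}

\section{Uniqueness for the problem \eqref{D}}\label{sec:unique}

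We now come to the main step.

\begin{thm}\label{thm:unique}
If $\lambda\ge0$ and $u\in W^{1,p}_0(\Omega)$ satisfies $\cL_{\bb,\lambda}u=0$, then $u=0$.
\end{thm}

\begin{proof}
Otherwise we may assume, replacing $u$ by $-u$ if necessary, that $M:=\max_{\overline\Omega}u>0$. The field
\[ \bc:=\bb\,1_{\{k<u<M\}} \]
tends to $\bz$ in $L^2$ as $k\uparrow M$. By Proposition \ref{prop:Fredholm} and \eqref{eq:open}, we can fix $k\in(0,M)$ such that $\cL_{\bc,\lambda}$ is invertible. Since $\nabla u=0$ a.e.\ on $\{u=M\}$, the function
\[ h:=\cL_{\bc,\lambda}u=(\bc-\bb)\cdot\nabla u \]
vanishes a.e.\ on $\{u>k\}$.

By \eqref{eq:open} again, the functions
\[ u_j:=\cL_{\bc_j,\lambda}^{-1}\Bigl(h-\frac1j\Bigr) \]
are defined for large $j$ and converge to $u$ in $W^{1,p}_0(\Omega)$, hence uniformly. Fix $j$ with $\norm{u_j-u}{\infty}<(M-k)/2$. Then $m:=\max_{\overline\Omega}u_j>(M+k)/2$, whereas $u_j<(M+k)/2$ on $\{u\le k\}$. So for $0<\varepsilon<m-(M+k)/2$, the function
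\[ \phi:=(u_j-m+\varepsilon)_+\in W^{1,p}_0(\Omega)\subset W^{1,p'}_0(\Omega) \]
vanishes on $\{u\le k\}$. Thus $h\phi=0$ a.e. Moreover, $u_j\phi\ge0$ and $0\le\phi\le\varepsilon$. Testing the equation $\cL_{\bc_j,\lambda}u_j=h-1/j$ with $\phi$, and using \eqref{eq:elliptic}, \eqref{eq:level}, and Young's inequality, we get
\[ \frac1j\int_\Omega\phi\,dx\le\int_\Omega\bigl(j\phi|\nabla\phi|-\delta|\nabla\phi|^2\bigr)dx\le\frac{j^2}{4\delta}\int_\Omega\phi^2\,dx\le\frac{j^2\varepsilon}{4\delta}\int_\Omega\phi\,dx. \]
Since $\phi$ is continuous and has maximum $\varepsilon$, its integral is positive. Taking $\varepsilon<4\delta/j^3$ gives a contradiction.
\end{proof}

\begin{rem*}
Assumptions \ref{as:A} and \ref{as:O} were used only to invert the operator without drift. For this reason the argument also recovers Lee's maximum principle \cite{L26}, although we do not need it. Let $\Omega\subset\R^2$ be any bounded open set, let $A$ satisfy only \eqref{eq:elliptic}, and let $u\in W^{1,p}_0(\Omega)$ satisfy $-\Div(A\nabla u)+\bb\cdot\nabla u+du\le0$ in distributions, where $0\le d\in L^1(\Omega)$. Extend $u$ and $\bb$ by zero to a disc containing $\Omega$. By Meyers' theorem \cite{M63}, $\cL_{\bz,0}$ is invertible on this disc once $p>2$ is lowered sufficiently close to $2$. If $\max u>0$, run the proof on the disc with $\lambda=0$. Now $h:=\cL_{\bc,0}u$ is a nonpositive distribution on $\{u>k\}$, and $\phi$ has compact support in that set. Hence $\langle h,\phi\rangle\le0$ by mollification, and the same contradiction shows that $u\le0$.
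\end{rem*}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take $\gamma$ and $\theta$ from Theorem \ref{thm:DK}. Put $\mu:=\max(1,\lambda^{1/2})$, so that $\mu\ge\lambda^{1/2}$ and $\mu^{-1}=\min(1,\lambda^{-1/2})$.

\begin{proof}[Proof of {\rm(i)}]
By Theorem \ref{thm:unique} and Proposition \ref{prop:Fredholm}, the operator $\cL_{\bb,\lambda}$ is invertible for every $\lambda\ge0$. So \eqref{D} has exactly one weak solution $u$. It remains to check that
\begin{equation}\label{eq:final}
\norm{\nabla u}{p}+\mu\norm{u}{p}\le C\bigl(\mu^{-1}\norm{f}{p}+\norm{\bF}{p}\bigr)
\end{equation}
with $C$ independent of $\lambda$. For $\lambda\ge\lambda_1$ this is Proposition \ref{prop:large}. On the compact interval $[0,\lambda_1]$ the norm of $\cL_{\bb,\lambda}^{-1}$ is bounded by \eqref{eq:open}, and $1\le\mu\le\lambda_1^{1/2}$. There \eqref{eq:final} follows from Poincar\'e's inequality.
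\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
By density, $v\in W^{1,p'}_0(\Omega)$ is a weak solution of \eqref{Dp} exactly when
\[ \langle\cL_{\bb,\lambda}u,v\rangle=\int_\Omega(gu-\bG\cdot\nabla u)\,dx\qquad\text{for all }u\in W^{1,p}_0(\Omega). \]
As $W^{1,p'}_0(\Omega)$ is reflexive, this says that the adjoint of $\cL_{\bb,\lambda}$ maps $v$ to $g+\Div\bG$. The adjoint of an invertible operator is invertible, so $v$ exists and is unique. Now let $u$ solve \eqref{D} with arbitrary data $f,\bF\in L^p$. The last identity and \eqref{eq:final} give
\[ \int_\Omega(fv-\bF\cdot\nabla v)\,dx\le C\bigl(\mu^{-1}\norm{f}{p}+\norm{\bF}{p}\bigr)\bigl(\mu^{-1}\norm{g}{p'}+\norm{\bG}{p'}\bigr). \]
Taking the supremum over $\norm{f}{p}\le\mu$ and $\norm{\bF}{p}\le1$, we obtain
\[ \mu\norm{v}{p'}+\norm{\nabla v}{p'}\le2C\bigl(\mu^{-1}\norm{g}{p'}+\norm{\bG}{p'}\bigr).\qedhere \]
\end{proof}

\end{document}
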